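\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\domby}{\trianglelefteq}
\newcommand{\primby}{\vartriangleleft}
\newcommand{\size}[1]{\lvert #1 \rvert}

\title{Degrees of stretched Kostka coefficients by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
   For a partition $\lambda$ and a composition $\beta$, the Kostka
   coefficient $K_{n\lambda,n\beta}$ depends polynomially on $n$.
   A formula for the degree of this polynomial was conjectured by
   King, Tollu, and Toumazet and established by McAllister.

   We derive the formula from one two-sided inequality, which compares
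   a stretched Kostka coefficient with the dimension of a whole
   irreducible representation.  The inequality comes from adding
   Gelfand--Tsetlin patterns entry by entry.  No convex geometry,
   Ehrhart theory, or algebraic geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

Kostka coefficients are the weight multiplicities of the irreducible
polynomial representations of $\gl_r(\C)$.  Throughout, $r \ge 1$ is
fixed, a \emph{composition} is a vector in $\Z_{\ge 0}^r$, and a
\emph{partition} is a weakly decreasing composition.  If $V_\lambda$
is the irreducible representation whose highest weight is the
partition $\lambda$, then $K_{\lambda\beta}$ denotes the multiplicity
of the weight $\beta$ in $V_\lambda$.

The function $\K_{\lambda\beta}(n) = K_{n\lambda,n\beta}$ of a positive
integer $n$ is known as a \emph{stretched Kostka
coefficient}~\cite{KTT04}.  By a theorem of Kirillov and
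Reshetikhin~\cite{KR86}, it is a polynomial, so it makes sense to ask
for its degree.  The answer was predicted by King, Tollu, and
Toumazet~\cite{KTT06} and confirmed by McAllister~\cite{McA08}.  The
purpose of this note is to give a simpler proof.

For $\alpha \in \Z^r$ and $S \subseteq \{1,\dots,r\}$, put
$\alpha(S) = \sum_{i \in S} \alpha_i$, and call
$\size{\alpha} = \alpha_1 + \dots + \alpha_r$ the \emph{size} of
$\alpha$.  A partition $\lambda$ \emph{dominates} $\alpha$, in symbols
$\alpha \domby \lambda$, if $\size{\alpha} = \size{\lambda}$ and
\begin{equation}
\label{eq:dom}
   \alpha(S) \le \lambda_1 + \dots + \lambda_k
   \qquad
   \text{whenever $\#S = k$ and $1 \le k < r$.}
\end{equation}
If all of the inequalities~\eqref{eq:dom} are moreover strict, then the
pair is \emph{primitive}, in symbols $\alpha \primby \lambda$.  These
agree with the usual definitions, because the maximum of $\alpha(S)$
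over the $k$-element sets $S$ is the sum of the $k$ largest entries of
$\alpha$.  A vector dominated by $\lambda$ is automatically a
composition: taking $S$ to be the complement of $\{i\}$ gives
$\alpha_i \ge \lambda_r \ge 0$.

\begin{thm}[McAllister; see p.~\pageref{proof:main} for the proof]
\label{main}
   Let $\lambda \in \Z_{\ge 0}^r$ be a partition whose distinct entries,
   zero included, occur with multiplicities $v_1, \dots, v_m$.  For every
   composition $\beta \primby \lambda$,
   \begin{equation*}
      \deg \K_{\lambda\beta}(n)
      = \binom{r-1}{2} - \sum_{p=1}^{m} \binom{v_p}{2}.
   \end{equation*}
\end{thm}

The idea is that a primitive weight has average multiplicity, up to a
constant factor.  That is, $\K_{\lambda\beta}(n)$ grows like
$\dim V_{n\lambda}$ divided by the number of compositions of size
$n\size{\lambda}$.

\begin{exm}
   Take $\lambda = (2,2,0,0)$ and $\beta = (1,1,1,1)$.  Here
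   $\dim V_{n\lambda} = (n+1)^2(2n+1)(2n+3)/3$ has degree $4$, while the
   number $\binom{4n+3}{3}$ of compositions of size $4n$ has degree $3$.
   The difference is $1 = \binom{3}{2} - \binom{2}{2} - \binom{2}{2}$,
   and in fact $\K_{\lambda\beta}(n) = n+1$.
\end{exm}

As explained in~\cite{McA08}, the primitive case determines the degree
for every $\beta \domby \lambda$.  One sorts $\beta$ into decreasing
order and cuts both sequences wherever their partial sums agree.  The
pieces are primitive pairs, and $\K_{\lambda\beta}(n)$ is the product of
their stretched Kostka coefficients by a result of Berenstein and
Zelevinsky~\cite{BZ90}.  This factorization plays no part in our proof.

Section~\ref{sec:sums} reviews the earlier proofs and prepares two
standard lemmas.  Section~\ref{sec:growth} contains the comparison
inequality and the deduction of Theorem~\ref{main} from it.

\section{Sums of Gelfand--Tsetlin patterns}
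\label{sec:sums}

The earlier proofs identify the degree with the dimension of a geometric
object.  For McAllister~\cite{McA08}, the object is a Gelfand--Tsetlin
polytope and the link is Ehrhart theory.  He lifts $\beta$, an interior
point of the weight polytope, to an interior point of the polytope of
all real patterns with top row $\lambda$, and he reads off the dimension
from a tiling of that point.  Gao and Gao~\cite{GG22} treat the other
classical types by constructing interior points of
Berenstein--Zelevinsky polytopes.  Besson, Jeralds, and
Kiers~\cite{BJK25} treat all types using torus quotients of flag
varieties and the asymptotic Riemann--Roch theorem.

We retain from these papers the view of the answer as a total dimension
minus the rank, and of primitivity as room to perturb $\beta$.  The use
of semigroups to study the growth of multiplicities is also well
established; see Okounkov~\cite{Oko96} and Kaveh and
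Khovanskii~\cite{KK12}.  What we add is Theorem~\ref{compare}, which
makes it unnecessary to compute the dimension of any polytope or
variety.

By a \emph{pattern} we mean an array of integers
$\mathbf{x} = (x_{ij})_{1 \le i \le j \le r}$ such that
\begin{equation}
\label{eq:gt}
   x_{i,j+1} \ge x_{ij} \ge x_{i+1,j+1}
   \qquad (1 \le i \le j < r).
\end{equation}
Its \emph{top row} is $(x_{1r}, \dots, x_{rr})$, and its \emph{weight}
is the vector $\alpha$ determined by
$\alpha_1 + \dots + \alpha_j = x_{1j} + \dots + x_{jj}$ for
$1 \le j \le r$.  We use three textbook facts about a partition $\mu$
and a composition $\alpha$.
\begin{enumerate}
   \item[(A)]
   $K_{\mu\alpha}$ is the number of patterns with top row $\mu$ and
   weight $\alpha$ (\cite{GT50}; see also \cite[Section~7.10]{Sta99}).

   \item[(B)]
   If $\alpha \domby \mu$, then $K_{\mu\alpha} > 0$
   \cite[Exercise~A.11]{FH91}.  (The entries of $\alpha$ need not be
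   sorted, since Schur polynomials are symmetric.)

   \item[(C)]
   Weyl's dimension formula \cite[Theorem~6.3]{FH91}: with $\gamma$
   running over the compositions of size $\size{\mu}$,
   \begin{equation*}
      \sum_{\gamma} K_{\mu\gamma}
      = \dim V_\mu
      = \prod_{1 \le i < j \le r} \frac{\mu_i - \mu_j + j - i}{j - i}.
   \end{equation*}
\end{enumerate}
Facts (A) and (B) are also inputs to the proof in~\cite{McA08}.  Fact
(C) is only a convenience, and Remark~\ref{noweyl} shows how to do
without it.

The first lemma is the familiar observation that patterns can be added.

\begin{lem}
\label{add}
   Let $\mu$ and $\nu$ be partitions, let $\alpha$ be a composition, and
   let $\delta \in \Z^r$ satisfy $\delta \domby \nu$.  Then
   $K_{\mu\alpha} \le K_{\mu+\nu,\,\alpha+\delta}$.
\end{lem}

\begin{proof}
   By (A) and (B), some pattern $\mathbf{y}$ has top row $\nu$ and
   weight $\delta$.  Entrywise addition preserves~\eqref{eq:gt}, and it
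   adds top rows and weights.  So
   $\mathbf{x} \mapsto \mathbf{x} + \mathbf{y}$ injects the patterns
   counted by $K_{\mu\alpha}$ into those counted by
   $K_{\mu+\nu,\,\alpha+\delta}$.
\end{proof}

From now on, $\lambda$ is as in Theorem~\ref{main}, and we abbreviate
\begin{equation*}
   N = \size{\lambda},
   \qquad
   D(n) = \dim V_{n\lambda},
   \qquad
   d = \binom{r}{2} - \sum_{p=1}^{m} \binom{v_p}{2}.
\end{equation*}
Thus $d$ is the number of pairs $i < j$ with $\lambda_i > \lambda_j$.

\begin{lem}
\label{total}
   $D(n)$ is a polynomial in $n$ of degree $d$.
\end{lem}

\begin{proof}
   Put $\mu = n\lambda$ in (C).  The factor indexed by $i < j$ has
   degree one if $\lambda_i > \lambda_j$, and it equals $1$ otherwise.
\end{proof}

\section{The growth of stretched Kostka coefficients}
\label{sec:growth}

When $\beta \primby \lambda$, adding one pattern carries any given
weight to a multiple of $\beta$, and adding a second one spreads the
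different weights apart again.  These two moves bound
$\K_{\lambda\beta}$ from below and from above.

\begin{thm}
\label{compare}
   If $\beta \primby \lambda$, then for every integer $n \ge 1$,
   \begin{equation}
   \label{eq:compare}
      D(n)
      \;\le\;
      \binom{Nn+r-1}{r-1} \, \K_{\lambda\beta}\bigl((N+1)n\bigr)
      \;\le\;
      D\bigl((2N+1)n\bigr).
   \end{equation}
\end{thm}

\begin{proof}
   Let $t = Nn$, let $\gamma$ be any composition of size $t$, and set
   \begin{equation*}
      \delta^{\pm} = t\beta \pm (\gamma - n\beta).
   \end{equation*}
   Both $\gamma$ and $n\beta$ are compositions of size $t$.  Hence
   $\size{\delta^{\pm}} = \size{t\lambda}$, and $\gamma(S)$ and
   $n\beta(S)$ differ by at most $t$ for every $S$.  If $\#S = k$ with
   $1 \le k < r$, then primitivity gives
   \begin{equation*}
      \delta^{\pm}(S)
      \le t\bigl(\beta(S) + 1\bigr)
      \le t(\lambda_1 + \dots + \lambda_k).
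   \end{equation*}
   So $\delta^{\pm} \domby t\lambda$.  Applying Lemma~\ref{add} with
   $\nu = t\lambda$, first to $\delta^{-}$ and then to $\delta^{+}$, we
   obtain
   \begin{equation*}
      K_{n\lambda,\,\gamma}
      \;\le\;
      K_{(n+t)\lambda,\,(n+t)\beta}
      \;\le\;
      K_{(n+2t)\lambda,\,\gamma+2t\beta}.
   \end{equation*}
   Sum over all $\binom{t+r-1}{r-1}$ choices of $\gamma$.  The terms on
   the left add up to $D(n)$.  The middle term is always
   $\K_{\lambda\beta}(n+t)$.  The terms on the right add up to at most
   $D(n+2t)$, because the weights $\gamma + 2t\beta$ are distinct.
\end{proof}

It remains to compare degrees.

\begin{proof}[Proof of Theorem~\ref{main}]
\phantomsection\label{proof:main}
   By Lemma~\ref{total}, the two outer members of~\eqref{eq:compare} are
   polynomials of degree $d$, and they are positive for $n \ge 1$.  The
   polynomial between them therefore has degree $d$ as well.  Its
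   binomial factor has degree $r-1$: this is clear for $r = 1$, and for
   $r \ge 2$ it holds because $N \ge \lambda_1 > \beta_1 \ge 0$.
   Therefore
   \begin{equation*}
      \deg \K_{\lambda\beta}(n)
      = d - (r-1)
      = \binom{r-1}{2} - \sum_{p=1}^{m} \binom{v_p}{2}.
      \qedhere
   \end{equation*}
\end{proof}

\begin{rem}
\label{noweyl}
   A rough count can replace Weyl's formula.  By (A), $D(n)$ is the
   number of patterns with top row $n\lambda$, and in such a pattern
   $n\lambda_i \ge x_{ij} \ge n\lambda_{i+r-j}$.  Call the position
   $(i,j)$ \emph{movable} if $\lambda_i > \lambda_{i+r-j}$.  There are
   $d$ movable positions, and all other entries are forced, so
   $D(n) \le (Nn+1)^d$.

   For a lower bound we use a variant of the averaging construction
   in~\cite{GG22}.  Let the integer $a_{ij}$ be $r!$ times the mean of
   $\lambda_i, \dots, \lambda_{i+r-j}$.  For $j < r$, dropping the last
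   or the first term of this mean shows that
   $a_{i,j+1} \ge a_{ij} \ge a_{i+1,j+1}$.  If $(i,j)$ is movable, both
   inequalities are strict; if not, none of the three positions is
   movable.  Hence we may add arbitrary elements of $\{0, \dots, n\}$ to
   the movable entries of $(na_{ij})$ and still have a pattern with top
   row $r!\,n\lambda$.  This gives $D(r!\,n) \ge (n+1)^d$.

   The middle member $P(n)$ of~\eqref{eq:compare} thus satisfies
   $P(n) = O(n^d)$ and $P(r!\,n) \ge (n+1)^d$, which again forces
   $\deg P = d$.
\end{rem}

\end{document}
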